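\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bd}{\bm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\Large\bfseries Erd\H{o}s--Gallai differences, a three-term recurrence,
and a characterization of $P$-stable degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of degree sequences is \textbf{$\bm P$-stable} if changing the degrees
by a total of two increases the number of realizations by at most a polynomial
factor. Jerrum and Sinclair introduced this notion in 1990. Many sufficient
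conditions have been found since then, but no characterization.

\medskip

We prove that a class of simple or bipartite degree sequences is $P$-stable if
and only if the solution of an explicit three-term recurrence, built from the
Erd\H{o}s--Gallai differences, is polynomially bounded. We also answer two
questions of Gao and Greenhill: $P$-stability is equivalent to $k$-stability
for every fixed $k\ge2$, and it is strictly weaker than strong stability.
Finally, almost every graphic sequence is far from stable.
\end{abstract}

\section{Introduction}

\subsection{Previous results on the stability of degree sequences}

Many methods for sampling and counting graphs with given degrees pass through
graphs whose degrees are slightly wrong. They are efficient as long as such
graphs do not greatly outnumber the correct ones. In this paper we determine
the degree sequences for which this is the case.

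Graphs are simple and have vertex set $V=[n]$, where $n\ge2$. For
$\bd\in\bZ^V$, let $N(\bd)$ be the number of \textbf{realizations} of $\bd$,
that is, of graphs with degree sequence $\bd$. The sequence is \textbf{graphic}
if $N(\bd)>0$. We write $\|\cdot\|$ for the $\ell^1$-norm and $\one_x$ for the
unit vector at $x$.

\begin{definition}[\cite{JS,JMS,GG}]
For a graphic sequence $\bd$, let
\[
R_k(\bd):=\max\{N(\bd')/N(\bd)\ :\ \|\bd'-\bd\|\le k\}.
\]
A class of graphic sequences is \textbf{$\bm k$-stable} if $R_k$ is bounded on
it by a polynomial of $n$. It is \textbf{$\bm P$-stable} if it is $2$-stable.
\end{definition}

The usual variants of this definition of $P$-stability are equivalent,
see~\cite{GG,EMS}. The sampler of Jerrum and Sinclair~\cite{JS} runs in
expected polynomial time precisely on $P$-stable classes. This motivates the
following problem, which is the title of a paper from 1992.

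\begin{question}[Jerrum, McKay, and Sinclair~\cite{JMS}]\label{q:JMS}
When is a graphical sequence stable?
\end{question}

Jerrum, McKay, and Sinclair treated regions described by the minimum, maximum,
and average degree. Gao and Greenhill~\cite{GG} found a sufficient condition
that covers power-law sequences with exponent greater than $2$. Erd\H{o}s,
Mikl\'os, and Soukup~\cite{EMS} pointed out in 2025 that no useful necessary
condition was known, and they initiated the study of \emph{fully graphic}
regions.

The strongest results in that direction are due to Erd\H{o}s, Lippner, Nevo,
and Soukup~\cite{ELNS1,ELNS2}. If all sequences with a given length, sum, and
degree range are graphic, then they are all stable. Conversely, most regions
that are not fully graphic contain \emph{some} non-stable sequence. These
results do not tell which members of such a region are stable.

Two stronger notions arose in the study of the switch Markov chain. Gao and
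Greenhill used $8$-stability. Amanatidis and Kleer~\cite{AK} introduced
\textbf{strong stability}: every realization of every $\bd'\le\bd$ with
$\|\bd'-\bd\|\le2$ must differ from some realization of $\bd$ in a bounded
number of vertex pairs. Both notions imply $P$-stability.

\begin{question}[Gao and Greenhill~{\cite[Section~1]{GG}}]\label{q:GG}
Is $k$-stability equivalent to $P$-stability for fixed $k>2$? Is every
$P$-stable class strongly stable?
\end{question}

The switch chain is rapidly mixing on $P$-stable classes~\cite{unified}. Recent
preprints prove rapid mixing for all bipartite~\cite{FQW} and all
simple~\cite{OAI} degree sequences. Since those theorems hold for stable and
non-stable sequences alike, they do not settle the questions above.

\subsection{Two simple examples}\label{sec:examples}

Define $\bm s(n)$ by $s_i=n-i$ for $i\le\lceil n/2\rceil$ and $s_i=n-i+1$
otherwise. For even $n$, its only realization is the \textbf{half-graph} with a
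clique added on one side. This is the classical non-stable example~\cite{JMS}.

Erd\H{o}s, Gy\H{o}ri, Mezei, Mikl\'os, and Solt\'esz~\cite{half} studied the
sequences near the half-graph. They represent a realization by its symmetric
difference with the half-graph, which is an integer flow in an acyclic network.
One unit of perturbation corresponds to one directed path, and such paths are
counted by the powers of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Their
representation and their transfer matrix are the starting point of our work.
We extend both to arbitrary degree sequences.

For the second example, let $n\ge8$ and $m=\lfloor\log_2n\rfloor$. Take a
clique on $[n-m]$ and $m$ further vertices $b_1,\ldots,b_m$, and join $b_j$ to
$1,\ldots,j$. This is a threshold graph, so it is the only realization of its
degree sequence, which we call $\bm g(n)$. The sequences $\bm g(n)$ will turn
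out to be $P$-stable, although they lie on the boundary of the graphic region
just as $\bm s(n)$ does. Hence a characterization has to measure how the
effects of nearly tight Erd\H{o}s--Gallai inequalities accumulate.

\subsection{Results}

From now on $\bd$ is graphic and $d_1\ge\cdots\ge d_n$. Fix an index $h\in[n]$
such that
\begin{equation}\label{eq:h}
d_i\ge h-1\quad\text{for }i\le h,\qquad d_i\le h\quad\text{for }i>h.
\end{equation}
One may always take $h=\max\{i: d_i\ge i-1\}$, as in~\cite{HS}. The
\textbf{Erd\H{o}s--Gallai differences} (see~\cite{Barrus}) are
\[
\Delta_k:=k(k-1)+\sum_{i>k}\min(d_i,k)-\sum_{i\le k}d_i\qquad(0\le k\le h).
\]
They are non-negative by the Erd\H{o}s--Gallai theorem~\cite{EG}.

\begin{definition}\label{def:Psi}
Let $u_0=0$, $u_1=1$, and for $0<k<h$ let
\begin{equation}\label{eq:rec}
u_{k+1}=(2+\gamma_k)u_k-u_{k-1},\qquad\text{where}\quad
\gamma_k:=\frac{d_k-d_{k+1}}{1+\Delta_k}.
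\end{equation}
The \textbf{instability index} of $\bd$ is $\Psi(\bd):=u_h$.
\end{definition}

The index can be computed with $O(n)$ arithmetic operations. A step
of~\eqref{eq:rec} multiplies $(u_k,u_k-u_{k-1})^T$ by
$\left(\begin{smallmatrix}1+\gamma_k&1\\ \gamma_k&1\end{smallmatrix}\right)$.
For the half-graph $\gamma_k=1$, and we recover the matrix of~\cite{half}.

In the next three theorems $C$ is an absolute constant. The first one answers
Question~\ref{q:JMS}.

\begin{theorem}\label{thm:main}
Every graphic sequence $\bd$ satisfies
\[
\Psi(\bd)\le\big(nR_2(\bd)\big)^C\qquad\text{and}\qquad
R_2(\bd)\le\big(n\Psi(\bd)\big)^C.
\]
Hence a class of graphic sequences is $P$-stable if and only if $\Psi$ is
bounded on it by a polynomial of $n$.
\end{theorem}

The other two answer Question~\ref{q:GG}.

\begin{theorem}\label{thm:k}
For every graphic $\bd$ and every $k\ge 2$ we have
$R_k(\bd)\le(nR_2(\bd))^{Ck}$. In particular, for every fixed $k\ge2$, a class
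is $k$-stable if and only if it is $P$-stable.
\end{theorem}

\begin{theorem}\label{thm:strong}
Let $\bd$ be graphic. Every realization of any sequence $\bd'$ differs from
some realization of $\bd$ in at most $C\|\bd'-\bd\|\ln(nR_2(\bd))$ vertex
pairs. The logarithm is necessary on the $P$-stable class
$\{\bm g(n):n\ge8\}$, and this class is not strongly stable.
\end{theorem}

The three theorems also hold for bipartite degree sequences
(Section~\ref{sec:bip}). As an application, we show that the half-graph has a
large neighborhood in which no sequence is stable.

\begin{corollary}\label{cor:typical}
There is a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\bd$ is graphic and $\|\bd-\bm s(n)\|\le D$, where $D\ge1$, then
$\ln(nR_2(\bd))\ge c_0n/\sqrt D$.
\item[(ii)] All but an $o(1)$ fraction of the non-increasing graphic sequences
of length $n$ satisfy $R_2(\bd)\ge\exp\big(c_0(n/\ln n)^{1/4}\big)$.
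\end{enumerate}
\end{corollary}

\subsection{Outline}

We compare both $\Psi$ and $R_2$ with an auxiliary parameter $\Phi$.
\begin{itemize}
\item Section~\ref{sec:EG} defines $\Phi$ and shows that $\Phi$ and $\Psi$ are
polynomially related.
\item Section~\ref{sec:flow} sets up the flow representation and a correlation
inequality.
\item Section~\ref{sec:lower} bounds $R_2$ from below by adding a path to the
flow.
\item Section~\ref{sec:upper} bounds $R_k$ from above, which completes
Theorems~\ref{thm:main} and~\ref{thm:k}.
\item Section~\ref{sec:appl} proves Theorem~\ref{thm:strong} and
Corollary~\ref{cor:typical}. Section~\ref{sec:concl} discusses bipartite graphs
and open problems.
\end{itemize}

\section{Properties of Erd\H{o}s--Gallai differences}\label{sec:EG}

Let $A:=[h]$, $B:=V\setminus A$, and $t_k:=1+\Delta_k$. Then $1\le t_k\le n^2$,
and by~\eqref{eq:h},
\begin{equation}\label{eq:t}
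t_k=1+k(h-1)+\sum_{b\in B}\min(d_b,k)-\sum_{i\le k}d_i\qquad(0\le k\le h).
\end{equation}
For a sequence $f_0,\ldots,f_h$ and $0<k<h$, put
$(\cL f)_k:=f_{k+1}-(2+\gamma_k)f_k+f_{k-1}$. Taking second differences
in~\eqref{eq:t} and using $\gamma_kt_k=d_k-d_{k+1}$, we get
\begin{equation}\label{eq:Lt}
(\cL t)_k=-\big|\{b\in B: d_b=k\}\big|.
\end{equation}

\subsection{Windows and potentials}

\begin{definition}[window]
A \textbf{window} is an interval $I=\{y,\ldots,z\}\subseteq A$ with $y<z$. Let
\[
p(I):=|I|,\qquad q(I):=\big|\{b\in B: y\le d_b<z\}\big|,\qquad
t(I):=\min_{y\le k<z}t_k,
\]
and $\varphi(I):=p(I)q(I)/t(I)$. Define
\[
\Phi:=\max_{\mathcal I}\prod_{I\in\mathcal I}12\varphi(I),
\]
where $\mathcal I$ runs over the families of pairwise disjoint windows. The
empty family is allowed, so $\Phi\ge1$.
\end{definition}

The next lemma is our main tool for finding windows. We will apply it to the
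recurrence, to numbers of realizations, and to distances.

\begin{lemma}\label{lem:potential}
Let $\theta_1\le\cdots\le\theta_h$ be real numbers. For $0\le j,k\le h$ and
real $\lambda$, put
\[
K(j,k):=\Bigg(\sum_{i\le\min(j,k)}\ \sum_{i'>\max(j,k)}
e^{\theta_i-\theta_{i'}}\Bigg)^{1/2},\qquad
\kappa(\lambda):=\big|\{i:\theta_i\le\lambda\}\big|.
\]
Suppose that for every $\lambda$ in a compact interval $J$, the index
$k=\kappa(\lambda)$ satisfies
\begin{equation}\label{eq:hyp}
t_k\le\frac12+2\sum_{b\in B}K(d_b,k).
\end{equation}
Then the length $|J|$ of $J$ is at most $16\ln\Phi$.
\end{lemma}

\begin{proof}
Fix $\lambda\in J$ and let $k=\kappa(\lambda)$. As $t_k\ge1$, the hypothesis
gives $t_k\le4\sum_bK(d_b,k)$. For an integer $r\ge1$, let
$I_r:=\{i:|\theta_i-\lambda|<r\}$. Call $r$ \emph{good} if $k,k+1\in I_r$. In
this case $I_r$ is a window and $t(I_r)\le t_k$.

Consider a pair $(i,i')$ in the sum defining $K(d_b,k)$, and let $r$ be the
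least integer with $i,i'\in I_r$. Then $r$ is good, and $b$ is counted by
$q(I_r)$. Since $\theta_i\le\lambda<\theta_{i'}$, we also have
$\theta_{i'}-\theta_i\ge r-1$. At most $p(I_r)^2/4$ pairs belong to a given
$r$. The square root is subadditive, so
\[
t_k\le4\sum_{b\in B}K(d_b,k)\le
4\sum_{r\text{ good}}q(I_r)\,\frac{p(I_r)}2\,e^{(1-r)/2}.
\]
Thus $1\le2\sqrt e\sum_{r\text{ good}}\varphi(I_r)e^{-r/2}$. Because
$2\sqrt e\sum_{r\ge1}e^{-r/4}<12$, some good $r=r(\lambda)$ satisfies
$12\varphi(I_r)\ge e^{r/4}$.

The open intervals $(\lambda-r(\lambda),\lambda+r(\lambda))$ cover $J$. Take a
minimal finite subcover and number its members from left to right. The
odd-numbered members are pairwise disjoint, and so are the even-numbered ones.
In one of these two families the radii sum to at least $|J|/4$. The
corresponding windows are pairwise disjoint, so $\Phi\ge e^{|J|/16}$.
\end{proof}

\subsection{Windows and the recurrence}

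We use two classical tools for difference equations: Green's function and Sturm
comparison. The sequence $u$ solves $\cL u=0$. Let $v$ be the solution of
$\cL v=0$ with $v_h=0$ and $v_{h-1}=1$. Since $\gamma_k\ge0$, the sequence $u$
is strictly increasing and $v$ is strictly decreasing. For any $f$ and $0<k<h$,
\begin{equation}\label{eq:wronski}
(u_{k+1}f_k-u_kf_{k+1})-(u_kf_{k-1}-u_{k-1}f_k)=-u_k(\cL f)_k.
\end{equation}
Taking $f=v$ shows that
\begin{equation}\label{eq:W}
u_kv_{k-1}-u_{k-1}v_k=u_h=v_0=\Psi\qquad(1\le k\le h).
\end{equation}

\begin{lemma}\label{lem:PsiPhi}
$\Psi\le n^{10}\Phi^8$.
\end{lemma}

\begin{proof}
We may assume $\Psi\ge32n^5$. For $0\le k\le h$ we have
\begin{equation}\label{eq:green}
t_k=\frac{t_0v_k+t_hu_k}{\Psi}+
\sum_{b\in B}\frac{u_{\min(d_b,k)}\,v_{\max(d_b,k)}}{\Psi}.
\end{equation}
Indeed, by~\eqref{eq:Lt} and~\eqref{eq:W}, the difference of the two sides is
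annihilated by $\cL$. It vanishes at $0$, so it is a multiple of $u$. It also
vanishes at $h$, so it is zero.

Define the increasing sequence $\theta$ by
$e^{\theta_i}=(u_{i-1}+u_i)/(v_{i-1}+v_i)$. By~\eqref{eq:W},
\[
2\Psi=(u_i-u_{i-1})(v_{i-1}+v_i)+(u_{i-1}+u_i)(v_{i-1}-v_i).
\]
Both terms are positive, so $u_i^2-u_{i-1}^2\le2\Psi e^{\theta_i}$ and
$v_{i-1}^2-v_i^2\le2\Psi e^{-\theta_i}$. Summation yields
\[
u_k^2\le2\Psi\sum_{i\le k}e^{\theta_i},\qquad
v_k^2\le2\Psi\sum_{i>k}e^{-\theta_i}.
\]
Hence the term of $b$ in~\eqref{eq:green} is at most $2K(d_b,k)$. For
$k=\kappa(\lambda)$, the same bounds show that the first term
of~\eqref{eq:green} is at most $2n^2(2ne^{|\lambda|}/\Psi)^{1/2}$. This is at
most $1/2$ when $|\lambda|\le\ln(\Psi/(32n^5))$. Lemma~\ref{lem:potential} now
gives $\Psi\le32n^5\Phi^8\le n^{10}\Phi^8$.
\end{proof}

\begin{lemma}\label{lem:PhiPsi}
$\Phi\le n^8\Psi^{48}$.
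\end{lemma}

\begin{proof}
If $f>0$ and $\cL f\le0$, then~\eqref{eq:wronski} gives
$u_{k+1}f_k-u_kf_{k+1}\ge f_0>0$. Thus $f_k/u_k$ is decreasing for $k\ge1$.
Symmetrically, $f_k/v_k$ is increasing for $k\le h-1$.

Let $I=\{j+1,\ldots,z\}$ be a window with $j\ge1$ and $z<h$. Put
$\alpha=u_z/u_j$, $\beta=v_j/v_z$, and $Q=\{b\in B:j<d_b<z\}$.
By~\eqref{eq:Lt}, the observation above applies to the three sequences
\[
t_k,\qquad t_k+\sum_{b\in Q}(k-d_b)^+,\qquad t_k+\sum_{b\in Q}(d_b-k)^+.
\]
The first one gives $t_z\le\alpha\,t(I)$ and $t_j\le\beta\,t(I)$. The other two
give
\[
t_z+\sum_{b\in Q}(z-d_b)\le\alpha t_j,\qquad
t_j+\sum_{b\in Q}(d_b-j)\le\beta t_z.
\]
Adding these, we obtain $p(I)q(I)\le(\alpha-1)t_j+(\beta-1)t_z$. As
$\alpha,\beta\ge1$,
\[
12\varphi(I)\le12\big((\alpha-1)\beta+(\beta-1)\alpha\big)
\le24(\alpha\beta-1)\le(\alpha\beta)^{24}.
\]
Over a family of disjoint windows of this kind, the product of the $\alpha$'s is
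at most $u_h/u_1=\Psi$, and the product of the $\beta$'s is at most
$v_0/v_{h-1}=\Psi$. In an arbitrary disjoint family, at most two windows
contain $1$ or $h$, and each has $12\varphi(I)\le3n^2\le n^4$.
\end{proof}

\section{Flow representation}\label{sec:flow}

\begin{definition}
The \textbf{frame} of a graph $G$ is the pair $(G[A],G[B])$. A \textbf{defect}
of the frame is a non-edge inside $A$ or an edge inside $B$. Let $\vec G$ be the
following orientation of the complete bipartite graph on $(A,B)$: for $a\in A$
and $b\in B$, it contains $b\to a$ if $ab\in E(G)$, and $a\to b$ otherwise.
\end{definition}

Graphs on $V$ are in bijection with pairs consisting of a frame and an
orientation. Put $\eps_x:=-\one_x$ for $x\in A$ and $\eps_x:=\one_x$ for
$x\in B$. For a fixed frame, adding $\eps_x$ to the degree sequence of $G$
amounts to adding $\one_x$ to the out-degree vector of $\vec G$. In particular,
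\emph{reversing a directed path from $y$ to $z$ adds $\eps_z-\eps_y$ to the
degree sequence.}

Arrange $V$ on a line so that $A$ appears in increasing order and every
$b\in B$ is preceded by exactly $d_b$ vertices of $A$. The role of the
half-graph is played by the bipartite graph that joins each $b$ to the vertices
of $A$ preceding it. In the orientation of this graph all arcs point to the
left. Following~\cite{half}, we call the set $\vec\nabla(G)$ of rightward arcs
of $\vec G$ the \textbf{flow representation} of $G$. A \textbf{cut} is an
initial segment $S$ of the line, and its \textbf{value} is $t_{|S\cap A|}$.

We write $e_G(b,P)$ for the number of neighbors of $b$ in $P$.

\begin{lemma}\label{lem:cut}
If $G$ realizes $\bd$, then at most $\tau-1$ arcs of $\vec\nabla(G)$ leave a
cut of value $\tau$.
\end{lemma}

\begin{proof}
Let $S$ be the cut and $P=S\cap A=[k]$. We have
$\sum_{i\le k}d_i\le k(h-1)+\sum_{b\in B}e_G(b,P)$, so by~\eqref{eq:t},
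\[
t_k-1\ge\sum_{b\in B}\big(\min(d_b,k)-e_G(b,P)\big).
\]
If $b\notin S$, then $d_b\ge k$, and the term of $b$ counts the arcs from $P$
to $b$. If $b\in S$, then $d_b\le k$, and the term of $b$ is at least the
number of arcs from $b$ to $A\setminus P$.
\end{proof}

Let $\omega(\delta)$ be the number of orientations of the complete bipartite
graph on $(A,B)$ with out-degree vector $\delta$. It is the coefficient of
$\xi^\delta$ in $f=\prod_{a\in A,\,b\in B}(\xi_a+\xi_b)$; see~\cite{CS} for
other uses of this polynomial. We need the following fact about Lorentzian
polynomials~\cite[Section~2]{BH}: \emph{if $f$ is a product of $m$ linear forms
with non-negative coefficients, then the Hessian of every partial derivative of
$f$ of order $m-2$ has at most one positive eigenvalue.} The next lemma is a
standard consequence, closely related to the $2$-Rayleigh property
in~\cite{BH}. We include its derivation.

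\begin{lemma}\label{lem:triangle}
For all $\delta\in\bZ^V$ and $x,y,z\in V$,
\[
\omega(\delta+\one_x-\one_y+\one_z)\,\omega(\delta+\one_y)\le
2\,\omega(\delta+\one_x)\,\omega(\delta+\one_z).
\]
\end{lemma}

\begin{proof}
We may assume that $y\notin\{x,z\}$ and that the left side is positive. Then
$\alpha:=\delta-\one_y$ is non-negative and $\|\alpha\|=\deg f-2$. The Hessian
of $\partial^\alpha f$ has entries
$H_{ij}=(\alpha+\one_i+\one_j)!\,\omega(\alpha+\one_i+\one_j)$, where the
factorial of a vector is the product of the factorials of its coordinates.

Since $H_{yy}>0$, its Schur complement is negative semidefinite. In other
words, the matrix $S_{ij}:=H_{yi}H_{yj}-H_{yy}H_{ij}$ is positive
semidefinite. Hence $-S_{xz}\le\sqrt{S_{xx}S_{zz}}\le H_{yx}H_{yz}$, that is,
$H_{yy}H_{xz}\le2H_{yx}H_{yz}$. The lemma follows, because
\[
(\alpha+2\cdot\one_y)!\,(\alpha+\one_x+\one_z)!\ge
(\alpha+\one_y+\one_x)!\,(\alpha+\one_y+\one_z)!.\qedhere
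\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}, first part: windows force
instability}\label{sec:lower}

Let $R^*:=\max_{y,z}N(\bd+\eps_y-\eps_z)/N(\bd)$, so that
$1\le R^*\le R_2(\bd)$. The goal of this section is the inequality
\begin{equation}\label{eq:lower}
\Phi\le n^{236}(R^*)^{30}.
\end{equation}
We may assume $\Phi>1$, and then $B\ne\emptyset$.

\subsection{From windows to blocks}

Divide the line into consecutive blocks $W_0,\ldots,W_m$, where $m\ge0$. Let
$p_i=|W_i\cap A|$ and $q_i=|W_i\cap B|$, and let $\tau_i$ be the value of the
cut between $W_{i-1}$ and $W_i$. Let $\Lambda$ be the maximum of
\begin{equation}\label{eq:weight}
\prod_{i=0}^mp_iq_i\Big/\prod_{i=1}^m16\tau_i
\end{equation}
over all such divisions. The trivial division shows that $\Lambda\ge1$.

\begin{lemma}\label{lem:merge}
$\Phi\le12^{15}n^{56}\Lambda^{15}$.
\end{lemma}

\begin{proof}
Let the windows $I_1<\cdots<I_\ell$ attain $\Phi$, and put
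$\sigma_i=p(I_i)q(I_i)$, so $1\le\sigma_i\le n^2$. The segment of the line from
the first to the last vertex of $I_i$ contains $p(I_i)$ vertices of $A$ and
$q(I_i)$ vertices of $B$. It is split by some cut $S_i$ of value $t(I_i)$.

Fix a residue class modulo $15$, and divide the line at the cuts $S_i$ with $i$
in this class and $14<i<\ell$. The last block contains the segment of $I_\ell$,
so its factor in the numerator of~\eqref{eq:weight} is at least $1$. The block
ending at $S_i$ contains the segments of $I_{i-14},\ldots,I_{i-1}$. By the
AM--GM inequality, its factor is at least
$14^2(\sigma_{i-14}\cdots\sigma_{i-1})^{1/14}$. Multiplying over the $15$
classes and using $14^2/16\ge12$, we get
\[
\Lambda^{15}\ge\prod_{14<i<\ell}
\frac{12(\sigma_{i-14}\cdots\sigma_{i-1})^{1/14}}{t(I_i)}.
\]
Compared with $\Phi=\prod_i12\sigma_i/t(I_i)$, at most $15$ of the factors
$12/t(I_i)$ are missing, and all but at most $28$ of the $\sigma_i$ occur with
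total exponent $1$.
\end{proof}

\subsection{Adding a path to the flow}

\begin{lemma}\label{lem:paths}
$\Lambda\le16n^4(R^*)^2$.
\end{lemma}

\begin{proof}
Take a division attaining $\Lambda$. All $p_i$ and $q_i$ are positive, and we
may assume $m\ge1$. Merging $W_{i-1}$ and $W_i$ does not
increase~\eqref{eq:weight}, so
$16\tau_i(p_{i-1}+p_i)(q_{i-1}+q_i)\le p_{i-1}q_{i-1}p_iq_i$. Consequently,
\begin{equation}\label{eq:sparse}
16\tau_i\le\min(p_{i-1}q_i,\ q_{i-1}p_i).
\end{equation}
Let $X_0,\ldots,X_m$ be one of the two alternating sequences
\[
W_0\cap A,\ W_1\cap B,\ W_2\cap A,\ldots\qquad\text{or}\qquad
W_0\cap B,\ W_1\cap A,\ W_2\cap B,\ldots
\]

Let $G$ realize $\bd$. By Lemma~\ref{lem:cut} and~\eqref{eq:sparse}, at most
$|X_{i-1}||X_i|/16$ arcs of $\vec G$ go from $X_{i-1}$ to $X_i$. Put
$X_0'=X_0$. For $i\ge1$, let $X_i'$ consist of the vertices of $X_i$ that
receive at most $|X_{i-1}|/4$ of these arcs. Then $|X_i'|\ge|X_i|/2$, so every
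vertex of $X_i'$ sends at least $|X_{i-1}|/4$ arcs to $X_{i-1}'$. Therefore
$\vec G$ contains at least $\prod_{i=0}^m(|X_i|/4)$ directed paths
$x_m\to\cdots\to x_0$ with $x_i\in X_i$.

Reversing such a path produces a realization $G'$ of
$\bd+\eps_{x_0}-\eps_{x_m}$. In total, at most $n^2R^*N(\bd)$ graphs $G'$ arise.
Let us bound the number of pairs (graph, path) that produce a given $G'$. The
degrees of $G'$ determine $x_0$ and $x_m$. The arc $x_{i-1}\to x_i$ is one of at
most $\tau_i$ arcs of $\vec\nabla(G')$ leaving the $i$-th cut. Given its ends,
the path is determined by its arcs with $i$ odd, and also by its arcs with $i$
even. The path and $G'$ determine $G$. Hence
\[
\prod_{i=0}^m\frac{|X_i|}4\le n^2R^*\cdot
\min\Big(\prod_{i\text{ odd}}\tau_i,\ \prod_{i\text{ even}}\tau_i\Big).
\]
Use the odd product for the first alternating sequence and the even product for
the second. Multiplying the two inequalities gives
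$\Lambda/16\le n^4(R^*)^2$.
\end{proof}

Since $12\cdot16\le n^8$, Lemmas~\ref{lem:merge} and~\ref{lem:paths}
imply~\eqref{eq:lower}. Together with Lemma~\ref{lem:PsiPhi}, this proves the
first inequality of Theorem~\ref{thm:main}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:k}: bounding the effect
of a perturbation}\label{sec:upper}

\subsection{Overview of the proof}

For $c\in\bZ^V$, write $\bd[c]:=\bd+\sum_xc_x\eps_x$, and put
$M:=n^2\Phi^{16}$. We will prove that
\begin{equation}\label{eq:upper}
N(\bd[c])\le(n^4M)^{\|c\|}N(\bd)\qquad\text{for every }c\in\bZ^V.
\end{equation}
Negative entries of $c$ make large degrees larger and small degrees smaller.
When all entries are non-positive, a few local changes repair the graph. The
difficulty lies in the positive entries.

\begin{definition}[exit]
Given $c$ and a frame $F$, a vertex $z$ is an \textbf{exit} if $c_z<0$ or if
$z$ is an endpoint of a defect of $F$. Let $Z(c,F)$ be the set of exits.
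\end{definition}

A positive unit of $c$ can be eliminated once it is moved to an exit. We will
show that this move decreases the number of realizations by a factor of at most
$M$. To do so, we assign to each vertex a potential that records the number of
realizations when the unit is placed there. This is reminiscent of the hole
weights of Jerrum, Sinclair, and Vigoda~\cite{JSV}.

By Lemma~\ref{lem:triangle}, a random realization rarely contains a short path
along which the potential rises steeply. On the other hand, the degrees force
many arcs to leave each level set. Lemma~\ref{lem:potential} turns these two
facts into a bound on the potential of the nearest exit.

\subsection{Reaching an exit}

\begin{lemma}\label{lem:escape}
Let $x\in A$ and $c_x>0$. Let $G$ be a random realization of $\bd[c]$ with a
fixed frame $F$ and an arbitrary distribution. Let $\Theta$ be a real number,
and let $\theta:V\to\mathbb R$ satisfy $\theta(x)=0$ and $\theta\ge\Theta$ on
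$Z(c,F)$. Suppose that for all $y,z$ and every directed path $\pi$ of length one
or two from $y$ to $z$,
\begin{equation}\label{eq:path}
\Pr(\pi\subseteq\vec G)\le2e^{\theta(y)-\theta(z)}.
\end{equation}
Then $\Theta\le\ln M$.
\end{lemma}

\begin{proof}
We may assume $\Theta\ge2\ln n$. Order $A$ by increasing potential. Let $P_j$
be the set of the first $j$ vertices, and let $\theta_1\le\cdots\le\theta_h$ be
the potentials. It suffices to verify~\eqref{eq:hyp} on $J=[0,\Theta-2\ln n]$.

Let $\lambda\in J$ and $k=\kappa(\lambda)$. The set $P_k$ contains $x$ and no
exit. Thus $c\ge0$ on $P_k$, and each vertex of $P_k$ is adjacent to all other
vertices of $A$. It follows that
\[
k(h-1)+\sum_{b\in B}e_G(b,P_k)=\sum_{a\in P_k}(d_a-c_a)\le\sum_{i\le k}d_i-1.
\]
By~\eqref{eq:t}, every outcome $G$ satisfies
\begin{equation}\label{eq:Y}
t_k\le\sum_{b\in B}Y_b,\qquad\text{where }Y_b:=\min(d_b,k)-e_G(b,P_k).
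\end{equation}

If $b$ is an exit, we bound $Y_b$ by the number of arcs from $P_k$ to $b$.
By~\eqref{eq:path}, the total expected contribution of the exits
to~\eqref{eq:Y} is at most $2|A||B|e^{\lambda-\Theta}\le1/2$.

If $b$ is not an exit, then it has at least $d_b$ neighbors, all of them in
$A$. Put $j=\min(d_b,k)$ and $l=\max(d_b,k)$. The vertex $b$ has at least
$j-e_G(b,P_k)=Y_b$ non-neighbors in $P_j$. It also has at least
$d_b-e_G(b,P_k)-(l-k)=Y_b$ neighbors in $A\setminus P_l$. So $\vec G$ contains
at least $(Y_b^+)^2$ paths $a\to b\to a'$ with $a\in P_j$ and
$a'\in A\setminus P_l$. By~\eqref{eq:path}, the expected number of such paths
is at most $2K(d_b,k)^2$. Hence $\mathbb EY_b\le\sqrt2K(d_b,k)$.

Taking expectations in~\eqref{eq:Y} gives~\eqref{eq:hyp}.
\end{proof}

\begin{corollary}\label{cor:move}
Let $x\in A$ and $c_x>0$, and fix a frame $F$. For $y\in V$, let $w_y$ be the
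number of realizations of $\bd[c-\one_x+\one_y]$ with frame $F$. Then
\[
w_x\le M\sum_{z\in Z(c,F)}w_z.
\]
\end{corollary}

\begin{proof}
Suppose not. Then $w_x>0$, and there is a $\Theta>\ln M$ such that
$w_z\le e^{-\Theta}w_x$ for every exit $z$. Put
$\theta(y):=\min\{\Theta,\ln(w_x/w_y)\}$, which is $\Theta$ if $w_y=0$. Let $G$
be uniform among the realizations of $\bd[c]$ with frame $F$.

There is a vector $\delta$ such that $w_y=\omega(\delta+\one_y)$ for all $y$.
Reversing a fixed path $\pi$ from $y$ to $z$ is injective, so
Lemma~\ref{lem:triangle} gives
\[
\Pr(\pi\subseteq\vec G)\,w_y\le
\frac{\omega(\delta+\one_x-\one_y+\one_z)\,w_y}{w_x}\le2w_z.
\]
If $\theta(y)<\Theta$, this implies~\eqref{eq:path}, because
$w_y=e^{-\theta(y)}w_x$ and $w_z\le e^{-\theta(z)}w_x$. If $\theta(y)=\Theta$,
then~\eqref{eq:path} is trivial. This contradicts Lemma~\ref{lem:escape}.
\end{proof}

\subsection{Removing the perturbation}

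We say that $c'$ is a \textbf{reduction} of $c$ if $\|(c')^+\|<\|c^+\|$ and
$\|c'\|\le\|c\|$.

\begin{lemma}\label{lem:positive}
If $c$ has a positive entry, then $N(\bd[c])\le n^3M\cdot N(\bd[c'])$ for some
reduction $c'$ of $c$.
\end{lemma}

\begin{proof}
Suppose first that $c_x>0$ for some $x\in A$, and sum Corollary~\ref{cor:move}
over all frames. If $zz'$ is a defect in a realization of
$\bd[c-\one_x+\one_z]$, then flipping the pair $zz'$ adds $-\eps_z-\eps_{z'}$ to
the degree sequence. For fixed $z,z'$ this operation is injective. Therefore
\[
N(\bd[c])\le M\sum_{z:\,c_z<0}N(\bd[c-\one_x+\one_z])
+M\sum_{z\ne z'}N(\bd[c-\one_x-\one_{z'}]).
\]
There are at most $n^2$ terms, and each involves a reduction of $c$. In this
case the lemma holds even with the factor $n^2M$.

Otherwise $c\le0$ on $A$, and $c_b>0$ for some $b\in B$. In every realization,
$b$ has a neighbor $y$. Delete the edge $by$, which costs a factor of $n$ for
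the choice of $y$. If $y\in B$, we arrive at the reduction $c-\one_b-\one_y$.
If $y\in A$, we arrive at $c''=c-\one_b+\one_y$, which is a reduction unless
$c_y=0$. In that case $\|c''\|=\|c\|$, $\|(c'')^+\|=\|c^+\|$, and $c''_y>0$, so
the first case applies to $c''$.
\end{proof}

Non-positive perturbations are handled by the familiar hinge flips~\cite{JS}.

\begin{lemma}\label{lem:negative}
If $c\le0$, then $N(\bd[c])\le n^{\|c\|}N(\bd)$. Moreover, every realization of
$\bd[c]$ differs from some realization of $\bd$ in at most $2\|c\|$ pairs.
\end{lemma}

\begin{proof}
Let $c\ne0$ and let $G$ realize $\bd[c]$. Then $\|c\|$ is even, so we can fix
vertices $y,z$, possibly equal, with $c+\one_y+\one_z\le0$. We transform $G$
into a realization of $\bd[c+\one_y+\one_z]$.
\begin{itemize}
\item \textbf{Case 1}: $y\in A$ and $z\in B$. Since
$\deg_G(y)>d_y\ge d_z>\deg_G(z)$, some vertex $x\ne z$ is adjacent to $y$ but
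not to $z$. Replace $xy$ by $xz$.
\item \textbf{Case 2}: $y,z\in B$. Since $\deg_G(y)<h$, the vertex $y$ has a
non-neighbor $a\in A$. Add $ay$, then apply Case~1 to $a$ and $z$.
\item \textbf{Case 3}: $y,z\in A$. Since $\deg_G(y)\ge h$, the vertex $y$ has a
neighbor $b\in B$. Delete $yb$, then apply Case~1 to $z$ and $b$.
\end{itemize}
At most three pairs change, and $G$ can be recovered from the result and at
most two auxiliary vertices. Both claims follow by induction on $\|c\|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:k}]
After at most $\|c\|$ applications of Lemma~\ref{lem:positive}, we reach a
non-positive vector of norm at most $\|c\|$. Lemma~\ref{lem:negative} then
yields~\eqref{eq:upper}, and so
\[
R_k(\bd)\le(n^6\Phi^{16})^k.
\]
Substituting Lemma~\ref{lem:PhiPsi} gives the second inequality of
Theorem~\ref{thm:main}. Substituting~\eqref{eq:lower} gives
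Theorem~\ref{thm:k}.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong} and Corollary~\ref{cor:typical}:
strong stability and typical sequences}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $G$ realize $\bd[c]$, and suppose that $c_x>0$ for some $x\in A$. We claim
that $\vec G$ has a directed path of length at most $2\log_2M$ from $x$ to an
exit. Otherwise, for some $\Theta>\ln M$, the function
\[
\theta(y):=\min\Big\{\Theta,\ \frac{\ln2}2\operatorname{dist}_{\vec G}(x,y)\Big\}
\]
equals $\Theta$ on all exits. It satisfies~\eqref{eq:path} for the distribution
concentrated on $G$, which contradicts Lemma~\ref{lem:escape}.

Reversing this path, which ends at an exit $z$, gives a realization of
$\bd[c-\one_x+\one_z]$. Thus each reduction in the proof of
Lemma~\ref{lem:positive} can be carried out on an individual graph by changing
at most $2\log_2M+2$ pairs. With Lemma~\ref{lem:negative}, at most
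$(2\log_2M+4)\|c\|$ changes lead to a realization of $\bd$.
By~\eqref{eq:lower}, $\ln M=O(\ln(nR_2(\bd)))$, which proves the first
statement.

For $\bm g(n)$, take $h=n-m$. By~\eqref{eq:t}, every $\Delta_k$ is zero. Hence
$\gamma_k=1$ for $k\le m$ and $\gamma_k=0$ otherwise. So $u_{m+1}\le3^m$, and
$u$ is linear from there on, which gives $\Psi\le n3^m\le n^3$. The class is
$P$-stable by Theorem~\ref{thm:main}. In the unique realization, reverse the
path
\[
b_m\to m\to b_{m-1}\to m-1\to\cdots\to b_1\to1.
\]
The result has degree sequence $\bm g(n)-\one_1-\one_{b_m}$, and it differs
from the unique realization of $\bm g(n)$ in $2\lfloor\log_2n\rfloor-1$ pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
(i) Since $\ln(nR_2)\ge\ln2$, we may assume $n\ge40\sqrt D$. Then $h>n/4$, for
otherwise each $i\in(n/4,n/2]$ would contribute at least $n/4$ to
$\|\bd-\bm s(n)\|$. For $k\le n/4$, the difference $\Delta_k$ vanishes at
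$\bm s(n)$ and is $1$-Lipschitz in the $\ell^1$-norm. Hence $t_k\le D+1$.

Let $\ell=\lceil\sqrt D\rceil$, and let
$I=\{y,\ldots,y+4\ell\}\subseteq[1,n/4]$. There are $2\ell$ indices $i$ with
$y+\ell\le s_i<y+3\ell$, and at most $\ell$ of them have $|d_i-s_i|>\ell$. The
others satisfy $y\le d_i\le y+4\ell-1<h-1$, so they lie in $B$ and are counted
by $q(I)$. Thus $\varphi(I)\ge4\ell^2/(D+1)\ge2$. There are at least
$\lfloor n/(40\sqrt D)\rfloor$ disjoint windows of this form, so
$\ln\Phi\ge n/(80\sqrt D)$. Now apply~\eqref{eq:lower}.

(ii) Encode a sequence $n-1\ge d_1\ge\cdots\ge d_n\ge0$ by the binary word of
length $2n-1$ whose ones are at the positions $i+n-1-d_i$. In the prefix ending
at the $i$-th one, the number of ones minus the number of zeros is
$d_i-(n-1-i)$. By Hoeffding's inequality and a union bound, only
$O(4^nn^{-3})$ words have a prefix in which this difference exceeds
$4\sqrt{n\ln n}$ in absolute value. The number of non-increasing graphic
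sequences of length $n$ is of order $4^nn^{-3/4}$~\cite{BDGJS}. So almost all
of them satisfy the hypothesis of (i) with $D=O(n^{3/2}\sqrt{\ln n})$, and (ii)
follows after decreasing $c_0$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Relationship to prior results}

The sufficient conditions in~\cite{JMS,GG,EMS,ELNS1,ELNS2} are proved by
repairing a perturbed realization with a bounded number of changes. The example
$\bm g(n)$ is elementary, but it shows that this method cannot reach every
$P$-stable class.

Simple sufficient conditions can be read off from~\eqref{eq:rec}. By convexity
$u_k\le k(u_k-u_{k-1})$, and therefore
\[
\Psi(\bd)\le h\prod_{k=1}^{h-1}\Big(1+\frac{k(d_k-d_{k+1})}{1+\Delta_k}\Big).
\]
For instance, a class is $P$-stable if $\sum_{k<h}k\gamma_k=O(\log n)$, or if
$d_1,\ldots,d_h$ take a bounded number of distinct values.

In~\cite{half}, non-stability was proved for particular sequences at bounded
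distance from the half-graph. By Corollary~\ref{cor:typical}, no infinite class
of graphic sequences within distance $o(n^2/\log^2n)$ of $\bm s(n)$ is
$P$-stable.

Gao and Greenhill~\cite{GG} measure $k$-stability by powers of the degree sum
instead of powers of $n$. Theorem~\ref{thm:k} covers that version too: apply it
after deleting the vertices whose degree is zero in both $\bd$ and $\bd'$.

\subsection{Bipartite graphs}\label{sec:bip}

Take a graphic bipartite degree sequence with classes $A$ and $B$. Put $h=|A|$
and add $h-1$ to each degree in $A$. With both classes sorted, the resulting
sequence $\bd$ is non-increasing and satisfies~\eqref{eq:h}. By~\eqref{eq:t},
$\Delta_k$ is the slack in the $k$-th Gale--Ryser inequality.

If a perturbation keeps the two class sums equal, then every realization $G$ of
the corresponding sequence $\bd'$ has $2|E(G[A])|-2|E(G[B])|=h(h-1)$. So $A$ is
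a clique and $B$ is independent, and $N(\bd')$ counts bipartite realizations.
The bipartite analogue of $R_2$ is therefore exactly $R^*$. Since
\eqref{eq:lower} was proved for $R^*$, Theorems~\ref{thm:main},~\ref{thm:k},
and~\ref{thm:strong} hold for bipartite degree sequences as well.

\subsection{Possible generalizations}

We made no attempt to optimize the exponents. The proof gives $C=2000$ in
Theorem~\ref{thm:main}, and it would be interesting to find the best powers of
$\Psi$ in the two bounds. Our argument does not cover directed graphs, because
the forbidden loops destroy the identity~\eqref{eq:Lt}.

\begin{question}
Is there an analogue of $\Psi$ that characterizes the $P$-stable classes of
directed degree sequences?
\end{question}

\begin{question}
Does strong stability have a similarly explicit characterization?
\end{question}

\end{document}
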